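# Separating Register Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider deterministic separability for register automata whose data values can only be compared for equality. The input is a pair of nondeterministic register automata, and the question is whether some deterministic register automaton accepts every word of the first and no word of the second. This is decidable when the number of registers of the separator is prescribed. Clemente, Lasota and Piórkowski left the general case open. We prove that it is undecidable, already for unambiguous automata with two registers. The proof colors an incompatibility graph and uses a stack discipline that makes independent runs check a computation together. The same construction shows that determinizability of unambiguous register automata, finite ambiguity of register automata, and boundedness of cliques in automatic graphs are undecidable.

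## 1 Introduction

**Context.** Register automata, introduced by Kaminski and Francez [6], are the basic finite-memory model for words over an infinite alphabet. They store a bounded number of data values and compare them for equality. Their emptiness problem is decidable [6], but their universality problem is not [12, 4], and they cannot be determinized in general. Deterministic automata are closed under complement and can be run as monitors, so one would like to know when they suffice.

The most studied form of this question is the *definability problem*: is a given automaton equivalent to a deterministic one? Clemente, Lasota and Piórkowski [3] proved it undecidable, even for one register. Klin, Lasota and Toruńczyk [7] showed that a language is deterministic whenever both it and its complement are recognized by register automata.

The *separability problem* is less well understood. It asks for a deterministic automaton that accepts one given language and avoids another. It was first studied for timed automata [2], and it is decidable for register automata once the number of registers of the separator is fixed [13]. Without such a bound, it is posed as an open problem in [3] and again in [9, §7]. The known algorithms go through synthesis games, whose unbounded versions are undecidable [13, 9]. That lower bound does not carry over, since the reduction goes from separability to synthesis.

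**Main contributions and technical approach.** We settle the problem for register automata.

> **Theorem 5.1.** The separability problem for register automata is undecidable, and in fact RE-complete. This holds already for unambiguous automata with two registers.

The proof has two points in common with the work of Barceló, Figueira and Morvan on automatic relations [1]. They view a separator as a finite-state coloring of an *incompatibility graph* [1, §3]. They also equip a Turing machine with a growing counter, so that halting becomes finiteness of the reachable part of an automatic graph, and they make the existence of a coloring depend on this finiteness [1, §4]. We use such a counter too, and phrase our inseparability criterion in terms of such a coloring, with configurations of a register automaton as colors.

The obstacle is that the runs of a register automaton do not communicate. One run can check one tape cell, but it cannot know whether the runs in charge of the other cells are still alive. Our main technical result, Theorem 4.4, overcomes this. The input describes the evolution of a stack of data values, and each run checks four conditions on its own value. We show that the successful values must at some moment form the *entire* stack. At that moment every cell is checked, so the number of successful values is bounded by the space that the machine uses.

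Two further ingredients are standard. Naming the cells of a computation by data values goes back to [12, 4]. Granting one new unit of a resource per successful simulation is the method behind boundedness lower bounds for reset nets and lossy counter machines [5, 10].

The construction also decides the status of three other problems. For unambiguous automata, containment is decidable [11], which suggests that definability might be too. For finite automata, finite ambiguity is decidable in polynomial time [14].

> **Theorem 6.1.** The definability problem for unambiguous automata with two registers is RE-complete.

> **Theorem 6.2.** Deciding whether an automaton with two registers is finitely ambiguous is RE-complete.

Finally, the existence of an infinite clique in an automatic graph is decidable [8], and the same was conjectured for unbounded cliques in [1, §7]. This conjecture is false.

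> **Theorem 6.3.** Deciding whether the cliques of an automatic graph have bounded size is RE-complete.

**Remark.** We work with finite words throughout. Data values carry no structure besides equality, and automata only store values that they have read.

## 2 Preliminaries

**Register automata.** Fix a countably infinite set $\mathbb D$ of *atoms*. A *data word* over a finite set $\Sigma$ of *labels* is a word over $\Sigma\times\mathbb D$.

A *register automaton* has finitely many locations, some initial and some accepting, finitely many registers, and finitely many transitions $(p,\sigma,\varphi,Y,q)$. A *configuration* consists of a location and the contents of the registers. Each register holds an atom or is empty, and all are empty at the start. The transition above reads a letter $(\sigma,d)$ in location $p$ if its guard $\varphi$ holds. The guard is a Boolean combination of equalities between $d$ and the registers, equalities between registers, and emptiness tests. The transition writes $d$ in the registers of the set $Y$ and moves to $q$. This is the model of [3].

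An automaton is:

- *deterministic* if it has one initial location, and exactly one transition is enabled for each configuration and letter;
- *unambiguous* if no word has two accepting runs;
- *finitely ambiguous* if the number of accepting runs on a word is bounded by a constant.

Permutations of $\mathbb D$ map runs to runs, so they preserve recognized languages. Register automata are effectively closed under intersection, deterministic ones are closed under complement, and emptiness is decidable [6].

**Example 2.1.** For $b\in\{0,1\}$, let $K_b$ consist of the words
$$(\mathsf{new}_{b_1},d_1)\cdots(\mathsf{new}_{b_r},d_r)\,(\mathsf{ask},d)$$
in which $d$ occurs among $d_1,\dots,d_r$ and the last $i$ with $d_i=d$ has $b_i=b$. The languages $K_0$ and $K_1$ are disjoint. Each is recognized by an unambiguous automaton that guesses $i$. ◁

**Separability.** A *separator* for $(L_0,L_1)$ is a deterministic register automaton $\mathcal S$ with $L_0\subseteq L(\mathcal S)$ and $L_1\cap L(\mathcal S)=\varnothing$.

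> **Problem:** Separability
> **Input:** Register automata $\mathcal A_0$ and $\mathcal A_1$
> **Question:** Does $(L(\mathcal A_0),L(\mathcal A_1))$ have a separator?

The *definability problem* asks whether a given automaton is equivalent to a deterministic one.

**Automatic graphs.** For words $u,v$ of equal length over a finite alphabet, $u\otimes v$ is the word of pairs $(u[i],v[i])$. A length-preserving relation $E$ is *automatic* if $\{u\otimes v\mid (u,v)\in E\}$ is regular. An *automatic graph* has a regular set of vertices and an automatic edge relation. Length-preserving edge relations will be enough for our constructions.

## 3 Separability is Equivalent to Register Colorability

Let $L_0,L_1$ be recognized by register automata. Adapting [1, §3], call two data words $u,u'$ *incompatible* if, for some $v$, one of $uv$ and $u'v$ is in $L_0$ and the other is in $L_1$. This defines the *incompatibility graph*.

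A *$k$-register coloring* maps each word to the configuration it reaches in some fixed deterministic automaton with $k$ registers. It is *proper* if incompatible words get different colors.

**Proposition 3.1.** $(L_0,L_1)$ has a separator with $k$ registers if, and only if, its incompatibility graph has a proper $k$-register coloring.

*Proof.* **Left-to-right.** If $u$ and $u'$ lead a separator to the same configuration, then it accepts both or neither of $uv$ and $u'v$. So $u$ and $u'$ are not incompatible.

**Right-to-left.** Take an automaton inducing a proper coloring. We may assume that its location records which registers are empty and which are equal. Two reachable configurations with the same location then differ by a permutation of $\mathbb D$.

Declare a location accepting if some word of $L_0$ reaches it. Suppose that $u'\in L_1$ reaches the same location as $u\in L_0$. For some permutation $\pi$, the word $\pi(u)\in L_0$ has the color of $u'$. These two words are incompatible, a contradiction. ∎

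**Corollary 3.2.** Let $L_0,L_1$ be disjoint. Suppose there are a word $w$, a label $\sigma$ and, for each $b\in\{0,1\}$, at least $k+1$ atoms $d$ with $w(\sigma,d)\in L_b$. Then no separator has $k$ registers.

*Proof.* In a $k$-register coloring, the color of $w$ contains at most $k$ atoms. Choose $d_0,d_1$ outside it with $w(\sigma,d_b)\in L_b$, and let $\pi$ swap them. Then $w$ and $\pi(w)$ have the same color. They are incompatible, because $w(\sigma,d_0)\in L_0$ and $\pi(w)(\sigma,d_0)=\pi(w(\sigma,d_1))\in L_1$. ∎

For instance, the languages of Example 2.1 have no separator. We will insert a test after each $\mathsf{new}$ letter, and keep track only of the atoms that pass. A separator will exist exactly when boundedly many atoms can pass together.

## 4 Passing a Common Test

### 4.1 Corridors for Turing Machines

A *corridor* $C=(\Gamma,I,E,F)$ consists of regular languages $I,F\subseteq\Gamma^+$ and a length-preserving automatic relation $E$ on $\Gamma^+$. It is *passable at width $n$* if there are $h\geq1$ and $u_0,\dots,u_h\in\Gamma^n$ with $u_0\in I$, $u_h\in F$, and $(u_{i-1},u_i)\in E$ for $1\leq i\leq h$.

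The next lemma uses the padding of [1, §4.1], although reversibility is not needed here. Machines always start on the empty input.

**Lemma 4.1.** From a deterministic Turing machine $T$ one can compute a corridor $C$ with the following properties.

1. If $T$ does not halt, then $C$ is passable at every width $n\geq1$.
2. If $T$ halts, then the passable widths form an interval $\{1,\dots,s\}$, where $s$ is at least the running time of $T$.

*Proof.* Let $T'$ be a deterministic machine with cells $1,2,\dots$ that starts on cell 1 and simulates $T$, incrementing a unary counter after each simulated step. If $T$ does not halt, then $T'$ visits every cell. Otherwise it halts after visiting an interval of cells as in item 2.

Write configurations of $T'$ as words in the usual way, with the state attached to the scanned cell. Let $I$ consist of the initial configuration padded with blanks, and $F$ of the configurations whose head is on the last letter. Let $E$ relate a configuration to itself, and to its successor when the latter fits in the same length. Then $C$ is passable at width $n$ exactly when $T'$ visits cell $n$. ∎

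### 4.2 Tests

Fix a corridor $C$, and let $\Sigma_C=(\Gamma\times\Gamma)\cup\{\mathsf{open},\mathsf{close},\#,\mathsf{end}\}$. Atoms carried by the last four labels are ignored.

- A *row* is a data word labeled $(u\otimes v)\,\#$ with $(u,v)\in E$. We call $u$ its *source* and $v$ its *target*. Its *list* is the sequence of atoms read before $\#$.
- A *block* is a letter labeled $\mathsf{open}$ or $\mathsf{close}$, followed by one or more rows. The source of the first row must be in $I$ and the target of the last row in $F$. The *list* of the block is that of its first row. The block is *closing* if it starts with $\mathsf{close}$.
- A *test* is a sequence of blocks followed by a letter labeled $\mathsf{end}$. We count this letter as a final closing block with an empty list.

Being a test is a regular condition on the labels. In particular, nothing so far relates a row to the next one.

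We read a list as a stack whose *top* is its leftmost atom. The *parent* of an occurrence of an atom is the next atom to its right, or $\bot$ if there is none.

Let $\ell_1,\dots,\ell_N$ be the lists of the blocks of a test, and let $\ell_0$ be empty. An atom $x$ is *popped at time $t$* if block $t$ is closing and $x$ is on top of $\ell_t$. It is *anchored to $p$ at time $t$* if:

- there is a last $s\leq t$ such that $x$ occurs in $\ell_s$;
- $p$ is the parent of $x$ in $\ell_s$; and
- either $p=\bot$, or $p$ occurs in each of $\ell_s,\dots,\ell_t$.

We say that $x$ *passes* the test if the following hold for $1\leq t\leq N$.

- **(T1)** If $x$ occurs in $\ell_t$, then it occurs exactly once in each row of block $t$. It has the same parent in all these rows, and it is on top in all of them or in none. If it is labeled $(\gamma,\gamma')$ in one row and $(\delta,\delta')$ in the next, then $\gamma'=\delta$.
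- **(T2)** If $x$ occurs in $\ell_t$ but not in $\ell_{t-1}$, then it is on top of $\ell_t$.
- **(T3)** Suppose $x$ occurs in $\ell_{t-1}$. If it is popped at time $t-1$, then it does not occur in $\ell_t$. Otherwise it occurs in $\ell_t$ with the same parent.
- **(T4)** If block $t$ is closing, then $x$ is anchored at time $t$ to some atom or to $\bot$.

**Example 4.2.** Overline the lists of closing blocks. The atoms $1,2,3$ satisfy (T2)–(T4) on
$$1,\ 21,\ 321,\ \overline{321},\ \overline{21},\ 31,\ \overline{31},\ \overline{1},\ 2,\ 32,\ \overline{32},\ \overline{2},\ 3,\ \overline{3},\ \overline{\varepsilon}.$$
For example, at $\overline{31}$ the atom $2$ is anchored to $1$, and at $\overline{32}$ the atom $1$ is anchored to $\bot$. ◁

An atom has at most one anchor at a time, so two registers suffice to check these conditions. The proof of the next lemma is in Appendix A. Its second item is used only for Theorem 6.3.

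**Lemma 4.3.** From $C$ one can compute a deterministic two-register automaton $\mathcal D$ with the following properties.

1. Started with $x$ in its first register, $\mathcal D$ accepts exactly the tests that $x$ passes. It never writes its first register, and it consults the second only after writing it.
2. $\mathcal D$ sees each atom only through two bits $\alpha$ and $\beta$, which say whether it equals the first and the second register. If $\mathcal D$ accepts a sequence of labels and bits, then it still accepts after some bits $\beta$ are changed from 0 to 1, and it writes at the same positions.

### 4.3 How Many Atoms Can Pass

**Theorem 4.4.** Let $R$ be a set of $n\geq1$ atoms. Some test is passed by all atoms of $R$ if, and only if, $C$ is passable at each of the widths $1,\dots,n$.

*Proof.* **Left-to-right implication.** Fix a test passed by all atoms of $R$. It may contain other atoms, about which we assume nothing.

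We show by induction on $m\leq n$ that there are a time $t$ and distinct $x_1,\dots,x_m\in R$ with the two properties below. Here $x_0=\bot$, $c=x_m\cdots x_1$, $S=\{x_0,\dots,x_m\}$ and $R'=R\setminus S$.

- **(a)** $\ell_t=c$.
- **(b)** No atom of $R'$ is anchored at time $t$ to an element of $S$.

This suffices. Indeed, let $m\geq1$. By (T1), in each row of block $t$ the atom $x_m$ is on top, and each $x_i$ occurs once and has parent $x_{i-1}$. So all these rows have list $c$. By (T1) again, the target of each row is the source of the next. Hence $C$ is passable at width $m$.

For $m=0$, take $t=0$. Now assume (a) and (b) for some $m<n$.

*Step 1: the stack returns to $c$.* Call $s\geq t$ a *return* if block $s$ is closing and $\ell_s=c$. Time 0 is not a return.

Suppose that $s\geq t$ is not a return and that $c$ is a suffix of $\ell_s$. Then $s<N$, since block $N$ is closing and has an empty list. Each of $x_1,\dots,x_m$ occurs only once in $\ell_s$. So one of them can be on top only if $\ell_s=c$, and in that case block $s$ is not closing. Thus none of them is popped at time $s$. By (T3) and (T1), each $x_i$ occurs exactly once in $\ell_{s+1}$, with parent $x_{i-1}$. So $c$ is a suffix of $\ell_{s+1}$.

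It follows that there is a first return $t'$, and that $c$ is a suffix of all of $\ell_t,\dots,\ell_{t'}$.

*Step 2: anchors in $S$ are acquired directly above $c$.* Say that $y\in R'$ is *called* at time $s\in[t,t']$ if $yc$ is a suffix of $\ell_s$. No atom is called at time $t$. The atoms $x_1,\dots,x_m$ occur only within the suffix $c$, so an atom of $R'$ whose parent in $\ell_s$ belongs to $S$ is called at time $s$. We claim:

> $(\ast)$ If $y\in R'$ is anchored to some $p\in S$ at time $s\in[t,t']$, then $y$ is called at some time in $(t,s]$.

Let $s_0\leq s$ be the last time at which $y$ occurs. If $s_0\leq t$, then $y$ is also anchored to $p$ at time $t$, contradicting (b). So $s_0\in(t,s]$. The parent of $y$ in $\ell_{s_0}$ is $p\in S$, so $y$ is called at time $s_0$.

*Step 3: the first call extends $c$.* The set $R'$ is nonempty. By (T4), each of its atoms is anchored at time $t'$. Its anchor is $\bot$ or occurs in $\ell_{t'}=c$, so it lies in $S$. By $(\ast)$, some atom of $R'$ is called in $(t,t']$. Let $s$ be the first time at which this happens, and let $y$ be the atom called.

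The atom $y$ does not occur in $\ell_{s-1}$. Otherwise (T3) would give it the same parent $x_m$ there, and it would be called at time $s-1$. By (T2), $y$ is on top of $\ell_s$, so $\ell_s=yc$. This is (a) for $x_{m+1}=y$ and time $s$.

For (b), let $z\in R'\setminus\{y\}$.

- If $z$ were anchored at time $s$ to an element of $S$, then by $(\ast)$ and the choice of $s$ it would be called at time $s$. But the atom called then is $y$.
- If $z$ were anchored to $y$ at time $s$, its last occurrence would be before $s$, since $z$ is not in $\ell_s$. Then $y$ would occur in $\ell_{s-1}$, which it does not.

This completes the induction.

**Right-to-left implication.** Rename the atoms of $R$ as $1,\dots,n$. For a nonempty decreasing list $c$ over $R$, let $O(c)$ and $P(c)$ be an opening and a closing block in which every row has list $c$, and whose labels spell a passage through $C$ at width $|c|$. For a decreasing list $c$ with top $m$, where $m=0$ if $c$ is empty, define
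$$W(c)=\prod_{y=m+1}^{n} O(yc)\;W(yc)\;P(yc).$$
Our test is $W(\varepsilon)$ followed by $\mathsf{end}$, which we also denote $P(\varepsilon)$. Example 4.2 is the case $n=3$.

Condition (T1) holds by construction. The test starts with $O(1)$. Two consecutive blocks have one of the forms
$$O(c)\,O(yc),\qquad O(c)\,P(c),\qquad P(yc)\,O(y'c)\ \text{ with } y'=y+1,\qquad P(yc)\,P(c).$$
Each form satisfies (T2) and (T3).

For (T4), consider a block $P(c)$ with $c=x_m\cdots x_1$. An atom of $c$ is anchored to its parent. Let $y\in R$ be outside $c$. Let $i$ be the number of atoms of $c$ smaller than $y$, and put $c_i=x_i\cdots x_1$.

The block $P(yc_i)$ belongs to $W(c_i)$ and precedes $P(c)$. Indeed, either $i=m$ and $P(c)$ follows $W(c)$, or $i<m$ and $P(c)$ lies in the factor of $W(c_i)$ indexed by $x_{i+1}>y$. Every list after $P(yc_i)$, up to that of $P(c)$, consists of $c_i$ below zero or more atoms larger than $y$. Hence $y$ is anchored to $x_i$, where $x_0=\bot$. ∎

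## 5 Separability for Register Automata

**Theorem 5.1.** The separability problem for register automata is undecidable, and in fact RE-complete. This holds already for unambiguous automata with two registers.

*Proof.* **Lower bound.** Let $T$ be a deterministic Turing machine, and $C$ its corridor from Lemma 4.1. Add the labels $\mathsf{new}_0$, $\mathsf{new}_1$ and $\mathsf{ask}$ to $\Sigma_C$. A *history* is a data word
$$w=(\mathsf{new}_{b_1},d_1)\,\tau_1\ \cdots\ (\mathsf{new}_{b_r},d_r)\,\tau_r$$
where $r\geq1$ and each $\tau_i$ is a test. We call $(\mathsf{new}_{b_i},d_i)\,\tau_i$ its $i$-th *round*. Round $i$ *survives* if $d_i$ passes all of $\tau_i,\dots,\tau_r$ and $d_j\neq d_i$ for all $j>i$. Define
$$L_b=\{\,w\,(\mathsf{ask},d_i)\mid w\text{ is a history, round }i\text{ survives in }w,\ b_i=b\,\}.$$
Distinct surviving rounds have distinct atoms, so $L_0$ and $L_1$ are disjoint.

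The automaton $\mathcal A_b$ for $L_b$ has two deterministic parts. The *waiting* part uses no registers and checks the syntax of the labels. On a letter $(\mathsf{new}_b,d)$ that starts a round, the automaton may store $d$ in its first register and enter the *tracking* part. There it runs $\mathcal D$ on each test. It stops if $\mathcal D$ rejects or if a later round starts with the atom $d$. It accepts if the input ends with $(\mathsf{ask},d)$ right after a test.

A run is determined by the round in which it starts tracking. In an accepting run this is the last round whose atom is the one asked. Hence $\mathcal A_b$ is unambiguous, and it has two registers.

*Suppose that $T$ halts.* Let $s$ be the largest passable width. At the end of a round, the tracking runs that have not stopped correspond to surviving rounds. Their atoms are distinct and all pass the last test. By Theorem 4.4 there are at most $s$ of them. At most one more run starts tracking during the next round, so there are never more than $s+1$.

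A deterministic automaton with $2(s+1)$ registers can therefore simulate all runs of $\mathcal A_b$. It keeps their locations in its own location, assigns two registers to each tracking run, and reuses them when that run stops. Old contents do no harm, because a tracking run writes each register before consulting it. So $L_0$ is recognized by a deterministic automaton, which is a separator.

*Suppose that $T$ does not halt.* Fix $k$, and take $n=2k+2$ distinct atoms $d_1,\dots,d_n$. By Theorem 4.4, for each $i\leq n$ there is a test $\tau_i$ passed by $d_1,\dots,d_i$. Form the history $w$ with these atoms and tests, and with $b_i=i\bmod 2$. All its rounds survive. So for each $b$ there are $k+1$ atoms $d$ with $w(\mathsf{ask},d)\in L_b$. By Corollary 3.2, no separator has $k$ registers. As $k$ was arbitrary, there is no separator.

**Upper bound.** Enumerate the deterministic automata $\mathcal S$. Whether $\mathcal S$ is a separator reduces to two emptiness checks, one for $L(\mathcal A_0)\setminus L(\mathcal S)$ and one for $L(\mathcal A_1)\cap L(\mathcal S)$. ∎

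**Corollary 5.2.** No computable function of the two input automata bounds the number of registers needed by a separator, when one exists.

*Proof.* Suppose $T$ halts, with largest passable width $s$. The argument for the non-halting case applies whenever $2k+2\leq s$. So a separator with $k$ registers has $s\leq 2k+1$. By Lemma 4.1, a computable bound on $k$ would give a computable bound on the running time of every halting machine. ∎

## 6 Definability and Boundedness

The reduction above proves more than was needed, since in the halting case $L_0$ is itself deterministic.

**Theorem 6.1.** The definability problem for unambiguous automata with two registers is RE-complete.

*Proof.* If $T$ halts, then $L_0$ is recognized by a deterministic automaton. Otherwise it is not, since such an automaton would be a separator.

For the upper bound, enumerate the deterministic automata $\mathcal S$ and compare each with the input $\mathcal A$. The inclusion $L(\mathcal A)\subseteq L(\mathcal S)$ is an emptiness check. The converse inclusion is decidable by a theorem of Mottet and Quaas [11]: containment of the language of a register automaton in that of an unambiguous one is decidable. ∎

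**Theorem 6.2.** Deciding whether an automaton with two registers is finitely ambiguous is RE-complete.

*Proof.* Modify $\mathcal A_0$ so that it may start tracking at any round, and accepts when the input ends right after a test that it has tracked successfully. It accepts only histories, with one accepting run per surviving round. By the proof of Theorem 5.1, this number is bounded if, and only if, $T$ halts.

For the upper bound, fix $m$. The words with more than $m$ accepting runs are recognized by a product of $m+1$ copies of the automaton that records which pairs of runs have differed. Check its emptiness for $m=1,2,\dots$ ∎

Theorem 4.4 also has a consequence that does not mention data.

**Theorem 6.3.** Deciding whether the cliques of an automatic graph have bounded size is RE-complete.

*Proof.* **Lower bound.** By Lemma 4.3, we can view $\mathcal D$ as a finite automaton reading triples $(\sigma,\alpha,\beta)$. A *certificate* is a word it accepts in which $\beta=0$ up to and including the first write. A *link* of a certificate is a pair of positions $j<i$ such that $\beta_i=1$ and $j$ is the last position before $i$ at which $\mathcal D$ writes.

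Our graph has the certificates as vertices. Two certificates are adjacent if:

1. they have the same sequence of labels;
2. no position has $\alpha=1$ in both; and
3. for every link $(j,i)$ of either one, $\alpha_j=\alpha_i$ holds in both.

This relation is symmetric. It is automatic, since a finite automaton can run $\mathcal D$ on both words and remember the bits $\alpha$ seen at the latest write of each run. There are no loops, because every certificate has $\alpha=1$ somewhere.

If $n$ atoms pass a common test, then the bits of the $n$ runs of $\mathcal D$ give a clique of size $n$. Indeed, each link joins two positions carrying the same atom.

Conversely, take a clique of size $n\geq2$. Turn its common label sequence into a data word by putting the atom $x\in\{1,\dots,n\}$ where the $x$-th certificate has $\alpha=1$, and the atom $0$ elsewhere. This is well defined by condition 2. By condition 3, the two ends of any link carry the same atom.

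Fix $x$. In the $x$-th certificate, set $\beta_i=1$ whenever position $i$ carries the same atom as the last write position before $i$. This keeps all existing ones. By Lemma 4.3, $\mathcal D$ still accepts and writes at the same positions. The resulting bits are therefore those of its actual run on the data word with $x$ in the first register. So all of $1,\dots,n$ pass a common test.

By Theorem 4.4 and Lemma 4.1, the cliques have bounded size if, and only if, $T$ halts.

**Upper bound.** For each $n$, the absence of a clique of size $n$ is a first-order property, and first-order properties of automatic graphs are decidable. ∎

## 7 Discussion

We have shown that separability of register automata is undecidable, and that it stays so for unambiguous inputs with two registers. Both registers are used in our construction: one holds the name of an atom and the other its anchor. We make no claim about inputs with a single register.

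Fixing the number of registers of the deterministic automaton makes separability decidable [13], but it does not help with definability for general two-register automata [3]. Our lower bound for unambiguous automata depends on this number being unbounded. We expect the following, but have no proof.

**Conjecture 7.1.** For each $k$, it is decidable whether an unambiguous register automaton is equivalent to a deterministic one with $k$ registers.

## A Missing Proofs

*Proof of Lemma 4.3.* The syntax of tests is regular. From the labels and the bits $\alpha$, a finite control can also determine:

- whether $x$ occurs zero, one or several times in a row, and whether it is on top;
- its label in the previous row;
- whether it occurred in the previous list, and whether it was popped.

This checks (T1)–(T3), except for the clauses about parents.

For these clauses and for (T4), $\mathcal D$ keeps a flag with values *none*, *bottom* and *stored*, initially *none*. It maintains the following invariant after reading $\ell_t$. The flag is *bottom* if $x$ is anchored to $\bot$ at time $t$. It is *stored* if $x$ is anchored to an atom, which is then in the second register. It is *none* otherwise.

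A *parent check* at an occurrence of $x$ examines the next position. If the flag is *bottom*, that position must be labeled $\#$. If the flag is *stored*, it must have a label in $\Gamma\times\Gamma$ and $\beta=1$. Block $t$ is processed according to three cases.

1. *$x$ occurs in $\ell_t$ but not in $\ell_{t-1}$.* By (T2), it must be the first atom. If the next label is $\#$, the flag becomes *bottom*. Otherwise $\mathcal D$ writes the next atom in its second register, and the flag becomes *stored*. It performs a parent check in each later row of the block.
2. *$x$ occurs in both lists.* The flag and the register describe its parent in $\ell_{t-1}$. The automaton performs a parent check in every row and changes neither.
3. *$x$ does not occur in $\ell_t$.* If the flag is *stored* and no position of $\ell_t$ has $\beta=1$, the flag becomes *none*. Otherwise it is unchanged. The letter $\mathsf{end}$ falls under this case.

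No lookahead is needed. Case 1 is recognized at the first position of the row, and the search in case 3 can run in parallel with case 2. Each case preserves the invariant, by the definition of anchoring. Finally, $\mathcal D$ rejects if the flag is *none* after the list of a closing block has been processed. This proves item 1.

For item 2, writes occur only in case 1, at positions determined by the labels and the bits $\alpha$. Changing a bit $\beta$ from 0 to 1 cannot make a successful parent check fail. Its only other effect is to keep the flag at *stored* instead of *none* while $x$ is absent. This cannot cause a rejection at a closing block. Nor does it affect later parent checks, since case 1 resets the flag when $x$ reappears. ∎
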